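# A short proof of the equivariant and holomorphic Chen theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a discrete group $G$ act properly discontinuously on a manifold $M$. Sibilia showed that every $C_\infty$ 1-minimal model of the forms on the action groupoid gives a flat connection on $M/G$ whose monodromy is the Malcev completion of $\pi_1(M/G)$. The connection is unique up to isomorphism, and both statements have holomorphic and logarithmic versions. We give a short direct proof. It uses no homotopy theory of $C_\infty$- or $L_\infty$-algebras, and it proves Chen's theorem instead of assuming it. It also gives the factor of automorphy in closed form.

## 1. Introduction

**Known results.** Chen [C] attached to a Hodge-type decomposition of the de Rham algebra of a manifold a flat connection whose monodromy is the Malcev completion of the fundamental group. Hain [Ha] gave an elementary proof of the version of Chen's theorem stated in terms of iterated integrals. Sibilia [S, Theorems 2 and 3] extended Chen's connection to arbitrary 1-minimal models of an action groupoid, including holomorphic and logarithmic ones, and proved uniqueness. Explicit equivalences between particular connections on Riemann surfaces are constructed in [DESZ].

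The only proof of the full result that I know is the one in [S]. It uses:

- convolution $L_\infty$-algebras and their functoriality;
- explicit formulas for the higher products;
- homotopy inverses of $C_\infty$-quasi-isomorphisms;
- the equivalence of homotopy and gauge equivalence for Maurer–Cartan elements.

With these tools the given connection is compared to Chen's, and Chen's theorem then identifies the monodromy.

**What is new.** The proof below needs none of these tools, and it does not use Chen's theorem or any equivalent of it. It has four steps.

1. One computation gives the curvature of the form attached to the model (§3).
2. One gauge transformation, restricted to a 1-simplex, gives $\exp\beta_g=(g^*h)h^{-1}$, where $\beta$ is the group-cochain component of the model. This identity gives the bundle, its connection, its smooth triviality and its holomorphic extension at once (§4). In [S], $\beta$ is projected away and a factor of automorphy is recovered from a homotopy.
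3. One average over the fundamental group shows that the monodromy is the Malcev completion (§5).
4. Uniqueness follows from the monodromy, without comparing models (§6).

The algebraic facts we quote are those needed to state the theorem, and they are listed in §2. Beyond them we use partitions of unity, de Rham's theorem in degree one, and the existence of horizontal sections of a flat connection.

**Sources of the ideas.** The computation in §3 is Kuranishi's [K]. The induction in §4 is the easy part of the Goldman–Millson argument [GM]. The link between Maurer–Cartan elements of a total complex and nonabelian cocycles is due to Hinich [Hi] and Fiorenza–Manetti–Martinengo [FMM]. Section 5 combines the pattern of Stallings' theorem [St] with Hain's use of the local system with fibre $\Bbbk\pi/J^n$ [Ha]. Lemma 4 is a case of the uniqueness of Deligne's canonical extension [De]. Everything we need from these sources is proved here.

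## 2. Definitions and statements

Let $\Bbbk=\mathbb C$; the smooth statements also hold for $\Bbbk=\mathbb R$. Write $\mathcal A(\cdot)$ for smooth $\Bbbk$-valued forms.

A discrete group $G$ acts smoothly, freely and properly on $M$. (Finite stabilisers are treated in §7.) We assume that $X=M/G$ is connected and $\dim H^1(X)<\infty$. Fix $p\in M$ with image $\bar p\in X$. The group $\pi=\pi_1(X,\bar p)$ acts on the left on the pointed universal cover $(\tilde X,o)$.

Let $J$ be the augmentation ideal of $\Bbbk\pi$. As in [S], the *Malcev completion* and the *Malcev Lie algebra* of $\pi$ are the group-like and the primitive elements of $\widehat{\Bbbk\pi}=\varprojlim\Bbbk\pi/J^n$.

### 2.1. The $C_\infty$-algebra

Let $(A,D)$ be the normalised total complex of forms on the nerve $M\times G^\bullet$. An element of $A^1$ is a pair $(a,b)$, where $a\in\mathcal A^1(M)$ and $b=(b_g)_{g\in G}$ is a family of smooth functions with $b_1=0$.

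Let $T$ be the Thom–Whitney algebra. Its elements are families of forms on the spaces $\Delta^n\times M\times G^n$, polynomial along $\Delta^n$ and compatible with faces and degeneracies. It is a commutative dg algebra, and it contains $\mathcal A(X)$ by pullback. The components of $\tau\in T$ for $n=0,1$ are a form $\tau_M$ on $M$ and forms $\tau_g$ on $[0,1]\times M$. They satisfy
$$\tau_g|_{t=0}=\tau_M,\qquad \tau_g|_{t=1}=g^*\tau_M. \tag{1}$$

Dupont's contraction [Du, CG] consists of chain maps $\iota:A\to T$ and $\int:T\to A$ and an operator $s$ on $T$ such that
$$\textstyle\int\iota=1,\qquad \iota\int-1=ds+sd. \tag{2}$$
The map $\iota$ is given by Whitney forms. It is the identity on $\mathcal A(X)$, and
$$\iota(a,b)_M=a,\qquad \iota(a,b)_g=(1-t)a+t\,g^*a+b_g\,dt. \tag{3}$$
The operator $s$ lowers the form degree along $\Delta^n$ by one. Hence
$$(s\tau)_M=0,\qquad (s\tau)_g\ \text{has no }dt\text{-term}. \tag{4}$$

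The $C_\infty$-structure on $A$ is *defined* by transfer along this contraction [CG]. We use the bar sign convention of [CG], in which elements of degree one carry no Koszul signs. On such elements the definition reads $m_1=D$, $\iota_1=\iota$ and, for $n\ge2$,
$$\iota_n=-s\sum_{i+j=n}\iota_i\wedge\iota_j,\qquad m_n=-\int\sum_{i+j=n}\iota_i\wedge\iota_j. \tag{5}$$
Here $\iota_i$ takes the first $i$ arguments and $\iota_j$ the last $j$.

### 2.2. Models

Let $f:W\to A$ be a 1-minimal model, in the ordinary sense or in the truncated sense of [S]. We use only the following part of that structure.

There are vector spaces $W^1,W^2$ and operations $m_n^W:(W^1)^{\otimes n}\to W^2$ for $n\ge2$. There are multilinear maps $f_n$, $n\ge1$, sending words in $W^1$ to $A^1$, and words with exactly one letter from $W^2$ to $A^2$. All these maps vanish on nontrivial shuffles, and they satisfy the morphism equation (6) below. Moreover:

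- **(M1)** $f_1$ induces an isomorphism $W^1\to H^1(A)$.
- **(M2)** If $v\in W^2$ and $f_1(v)$ is exact, then $v=0$.

Choose bases $(w_i)$ of $W^1$ and $(v_j)$ of $W^2$. The first is finite, by (M1) and Lemma 2. Let $\Lambda=\Bbbk\langle\langle x_i\rangle\rangle$ be the power series algebra on the dual basis, and let $L\subset\Lambda$ be the space of Lie series. We write $I$ for the augmentation ideal of $\Lambda$ and of its quotients. Completed tensor products are $I$-adic, and linear maps act coefficientwise.

Put $\xi=\sum w_ix_i$ and
$$\mu=\sum_{n\ge2}m_n^W(\xi,\dots,\xi)=\sum_jv_j\,r_j,\qquad C=\sum_{n\ge1}f_n(\xi,\dots,\xi).$$
A series without constant term is a Lie series exactly when its coefficients vanish on nontrivial shuffles [R]. So $r_j\in L\cap I^2$ and $C\in A^1\hat\otimes L$. The morphism equation is
$$\sum_{n\ge1}m_n(C,\dots,C)=\sum_{i,j\ge0}f_{i+1+j}(\xi^{\otimes i},\mu,\xi^{\otimes j}). \tag{6}$$

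Let $R_0\subset L$ be the closed Lie ideal generated by the $r_j$, and let $R\subset\Lambda$ be the closed two-sided ideal they generate. Set
$$\mathfrak u=L/R_0,\qquad Q=\Lambda/R,\qquad U=\exp\mathfrak u.$$
Thus $Q$ is the completed enveloping algebra of $\mathfrak u$. It is a complete Hopf algebra whose primitive elements are $\mathfrak u$ and whose group-like elements are $U$ ([Q, Appendix A], [F, Chapters 7–8]).

Write $(\alpha,\beta)$ for the image of $C$ in $A^1\hat\otimes\mathfrak u$. Then $\alpha\in\mathcal A^1(M)\hat\otimes\mathfrak u$ is the form called $r_*\overline C$ in [S], and each $\beta_g$ is a smooth map $M\to\mathfrak u$.

### 2.3. Flat pairs

For a 1-form $\omega$ and an invertible 0-form $\Gamma$, put
$$\kappa(\omega)=d\omega-\omega^2,\qquad \Gamma\cdot\omega=d\Gamma\,\Gamma^{-1}+\Gamma\omega\Gamma^{-1}.$$
This is a group action, and $\kappa(\Gamma\cdot\omega)=\Gamma\kappa(\omega)\Gamma^{-1}$. We call $\omega$ *flat* if $\kappa(\omega)=0$, that is, if $(d-\omega)^2=0$.

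A *flat pair* is a flat form $\alpha\in\mathcal A^1(M)\hat\otimes\mathfrak u$ together with smooth maps $F_g:M\to U$ such that
$$F_{gg'}(z)=F_g(g'z)F_{g'}(z),\qquad g^*\alpha=F_g\cdot\alpha.$$
The action $g(z,u)=(gz,F_g(z)u)$ defines a principal bundle $P=(M\times U)/G$ on $X$ with flat connection $d-\alpha$. Its adjoint bundle is $E=(M\times\mathfrak u)/G$, with connection $d-\operatorname{ad}\alpha$.

Let $\sigma$ be the horizontal section of $P$ over $\tilde X$ with $\sigma(o)=[p,1]$. The *monodromy* is the homomorphism $\Theta:\pi\to U$ defined by
$$\sigma(\gamma y)=\sigma(y)\Theta(\gamma)^{-1}. \tag{7}$$
We call the pair *universal* if $\Theta$ induces an isomorphism of complete Hopf algebras $\hat\Theta:\widehat{\Bbbk\pi}\to Q$. In that case $\Theta:\pi\to U$ is the Malcev completion and $\mathfrak u$ is the Malcev Lie algebra.

In the *holomorphic setting*, $M=N\setminus Z$, where $Z$ is a normal crossing divisor in a complex manifold $N$, and $G$ acts holomorphically on $N$ preserving $Z$. Locally $Z=\{z_1\cdots z_l=0\}$. A form is *logarithmic* if it is locally a polynomial in
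$$dz_1/z_1,\ \dots,\ dz_l/z_l,\ dz_{l+1},\ \dots$$
with coefficients holomorphic on $N$. In particular, a logarithmic 0-form is a holomorphic function on $N$. A model is logarithmic if all its values consist of logarithmic forms.

We allow $Z=\emptyset$, in which case "logarithmic" means "holomorphic". A bundle on $N/G$ means a $G$-equivariant bundle on $N$.

### 2.4. The theorems

**Theorem A.** *Let $f$ be a 1-minimal model and put $F_g=\exp\beta_g$.*

1. *$(\alpha,F)$ is a flat pair, and $P$ and $E$ are smoothly trivial.*
2. *This pair is universal.*
3. *In the holomorphic setting, suppose $f$ is logarithmic. Then $E$ extends to a holomorphic bundle on $N/G$, and its connection is holomorphic with logarithmic singularities along $Z$.*

**Theorem B.** *Let $(\alpha_1,F_1)$ and $(\alpha_2,F_2)$ be universal flat pairs, with Lie algebras $\mathfrak u_1,\mathfrak u_2$ and groups $U_1,U_2$.*

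1. *There are an isomorphism $\psi:\mathfrak u_1\to\mathfrak u_2$ and a smooth map $\Phi:M\to U_2$ such that*
$$\alpha_2=\Phi\cdot\psi(\alpha_1),\qquad F_{2,g}=(g^*\Phi)\,\psi(F_{1,g})\,\Phi^{-1}.$$
*Hence $\operatorname{Ad}_\Phi\circ\psi:E_1\to E_2$ is an isomorphism of bundles with connection.*
2. *In the holomorphic setting, suppose $\alpha_1,\alpha_2$ are logarithmic. Then $\Phi$ and all $F_{i,g}$ extend holomorphically to $N$. So the isomorphism is holomorphic and extends over $N/G$.*
3. *Every universal flat pair is smoothly isomorphic to Chen's connection on $X$.*

Theorems A and B contain Theorems 2 and 3 of [S].

## 3. The curvature of the model

Let $R'$ be the closure of $IR+RI$ in $\Lambda$. Put $\Omega=\sum_{n\ge1}\iota_n(C,\dots,C)$.

**Lemma 1.** *We have $\Omega\in T^1\hat\otimes L$ and*
$$\kappa(\Omega)\equiv\sum_j\iota f_1(v_j)\,r_j \pmod{R'}. \tag{8}$$

*Proof.* By (5),
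$$\Omega=\iota C-s(\Omega^2),\qquad c:=\sum_nm_n(C,\dots,C)=DC-\textstyle\int\Omega^2. \tag{9}$$
Since $T$ is graded commutative, $\Omega^2=\frac12[\Omega,\Omega]$. So the first equation shows, by induction on word length, that $\Omega$ is a Lie series.

Write $\kappa=\kappa(\Omega)$. Then $d(\Omega^2)=\kappa\Omega-\Omega\kappa$, so (9) and (2) give
$$\kappa=\iota DC-(ds+1)(\Omega^2)=\iota c+s(\kappa\Omega-\Omega\kappa). \tag{10}$$
By (6), $c\equiv f_1(\mu)\pmod{R'}$, and in particular $c\equiv0\pmod R$. If $\kappa\equiv0$ modulo $R+I^n$, then (10) gives $\kappa\equiv0$ modulo $R+I^{n+1}$. Hence $\kappa\equiv0\pmod R$. The last term of (10) therefore vanishes modulo $R'$, which proves (8). ∎

Let $\omega\in T^1\hat\otimes\mathfrak u$ be the image of $\Omega$. It is flat by (8). By (3), (4) and (9),
$$\omega_M=\alpha,\qquad \text{the }dt\text{-term of }\omega_g\text{ is }\beta_g\,dt. \tag{11}$$

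## 4. The bundle

A *cutoff* for the action of $G$ is a smooth function $\lambda$ on $M$ such that the sum $\sum_g\lambda(gz)$ is locally finite and equal to $1$. To construct one, take a partition of unity on $X$ subordinate to evenly covered open sets, lift each function to one sheet, and add. The same construction applies to $\pi$ acting on $\tilde X$.

**Lemma 2.** *The inclusions of $\mathcal A(X)$ in $A$ and in $T$ are quasi-isomorphisms.*

*Proof.* By (2) it suffices to treat $A$. The $q$-th row of this first-quadrant double complex computes $H^*(G,\mathcal A^q(M))$, and $H^0$ is $\mathcal A^q(X)$. The higher groups vanish: a homogeneous cocycle $c(g_0,\dots,g_n)$ with $n\ge1$ is the coboundary of $\sum_g(g\lambda)\,c(g,g_1,\dots,g_n)$. ∎

**Lemma 3.** *There are $\Gamma\in\exp(T^0\hat\otimes\mathfrak u)$ and a flat $\theta\in\mathcal A^1(X)\hat\otimes\mathfrak u$ with $\omega=\Gamma\cdot\theta$.*

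*Proof.* Put $\mathfrak u^{(n)}=\mathfrak u\cap I^n$. Suppose that a gauge transform of $\omega$ has the form $\vartheta+\eta$, with
$$\vartheta\in\mathcal A^1(X)\hat\otimes\mathfrak u,\qquad \eta\in T^1\hat\otimes\mathfrak u^{(n)}.$$
For $n=1$ this holds with $\vartheta=0$.

Modulo $\mathfrak u^{(n+1)}$, flatness gives $d\eta\equiv-\kappa(\vartheta)$. So $\eta$ defines a cocycle in $(T/\mathcal A(X))\otimes\mathfrak u^{(n)}/\mathfrak u^{(n+1)}$. This complex is acyclic by Lemma 2. Hence
$$\eta\equiv\vartheta'+da_n,\qquad \vartheta'\in\mathcal A^1(X)\otimes\mathfrak u^{(n)},\quad a_n\in T^0\otimes\mathfrak u^{(n)}.$$
Then $\exp(-a_n)\cdot(\vartheta+\eta)\equiv\vartheta+\vartheta'$ modulo $\mathfrak u^{(n+1)}$, which is the hypothesis for $n+1$. The product $\Gamma=\exp(a_1)\exp(a_2)\cdots$ converges, and the successive forms $\vartheta$ converge to $\theta=\Gamma^{-1}\cdot\omega$. ∎

**Proof of A(1) and A(3).** Put $h=\Gamma_M:M\to U$. By (11), $\alpha=h\cdot\theta$.

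On $[0,1]\times M$, Lemma 3 reads $d\Gamma_g=\omega_g\Gamma_g-\Gamma_g\theta$. By (11), its $dt$-term is
$$\partial_t\Gamma_g=\beta_g\Gamma_g.$$
By (1), $\Gamma_g$ equals $h$ at $t=0$ and $g^*h$ at $t=1$. Therefore
$$F_g=\exp\beta_g=(g^*h)\,h^{-1}. \tag{12}$$
The cocycle identity follows, and so does $g^*\alpha=(g^*h)\cdot\theta=F_g\cdot\alpha$. The map $(\bar z,u)\mapsto[z,h(z)u]$ identifies $(X\times U,d-\theta)$ with $(P,d-\alpha)$. This proves A(1).

If $f$ is logarithmic, then $\alpha$ is logarithmic and each $\beta_g$ is holomorphic on $N$. So $F_g=\exp\beta_g$ is holomorphic on $N$, and the cocycle identity holds there by continuity. This proves A(3). ∎

## 5. The monodromy

We prove A(2). In the trivialisation by $h$, the horizontal section is a map $S:\tilde X\to U$ with
$$dS=\theta S,\qquad S(\gamma y)=S(y)\Theta(\gamma)^{-1}. \tag{13}$$
We show by induction on $n\ge2$ that
$$\Theta_n:\Bbbk\pi/J^n\longrightarrow Q/I^n$$
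is an isomorphism. This suffices. Indeed, $\hat\Theta$ is then an isomorphism of complete algebras. It respects coproducts because the elements of $\pi$ span a dense subspace and have group-like images.

**The case $n=2$.** Since $R\subset I^2$, the $x_i$ form a basis of $I/I^2$ in $Q$. Write $\theta\equiv\sum\theta_ix_i$ modulo $I^2$. By (9) and Lemma 3,
$$\sum_i\iota f_1(w_i)\,x_i\equiv\omega\equiv\theta+d\Gamma \pmod{I^2}.$$
So (M1) and Lemma 2 show that the classes of the $\theta_i$ form a basis of $H^1(X)$. By (13),
$$\Theta(\gamma)-1\equiv-\sum_i\Big(\int_\gamma\theta_i\Big)x_i \pmod{I^2}.$$
Since $J/J^2=H_1(X;\Bbbk)$, de Rham's theorem shows that $J/J^2\to I/I^2$ is an isomorphism. This settles $n=2$. Taking products, it also shows that every $\Theta_n$ is onto.

**The inductive step.** Let $n\ge3$, put $B=\Bbbk\pi/J^n$, and write $J$ also for its image in $B$. Let $K=\ker\Theta_n$. By induction $K\subset J^{n-1}$, so
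$$JK=KJ=0. \tag{14}$$

Define an algebra map $\phi:\Lambda\to B$ by sending each $x_i$ to a preimage of $x_i$ under $\Theta_n$. These preimages lie in $J$ and span $J/J^2$. So $\phi$ kills $I^n$ and is onto. The composite $\Theta_n\phi$ is the projection $\Lambda\to Q/I^n$. Hence $\phi(R)\subset K$, and $\phi(R')=0$ by (14).

It is enough to prove that
$$\phi(r_j)=0\quad\text{for all }j. \tag{15}$$
For then $\phi$ induces a surjection $Q/I^n\to B$ whose composite with $\Theta_n$ is the identity, and so $K=0$.

*First, $\omega$ has a flat lift to $B$.* Choose a linear section $\ell$ of $\Theta_n$ and a cutoff $\lambda$ for $\pi$ on $\tilde X$. Reading $S$, $\theta$, $\Gamma$ and $\omega$ modulo $I^n$, put
$$\tilde S(y)=\sum_{\gamma\in\pi}\lambda(\gamma y)\;\ell\big(S(\gamma y)\big)\,\gamma\ \in B.$$
By (13), $\Theta_n\tilde S=S$. In particular $\tilde S$ takes values in $1+J$ and is invertible. Reindexing the sum gives $\tilde S(\delta y)=\tilde S(y)\delta^{-1}$ for $\delta\in\pi$. So the flat form $\tilde\theta=d\tilde S\,\tilde S^{-1}$ descends to $X$, and it lifts $\theta$. Therefore
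$$\tilde\omega=\ell(\Gamma)\cdot\tilde\theta\ \in T^1\otimes J$$
is flat and lifts $\omega$.

*Second, compare this lift with $\phi(\Omega)$.* Both lift $\omega$, so $\phi(\Omega)=\tilde\omega+\eta$ with $\eta\in T^1\otimes K$. By (8) and (14),
$$\sum_j\iota f_1(v_j)\otimes\phi(r_j)=\kappa(\phi(\Omega))=\kappa(\tilde\omega)+d\eta=d\eta.$$
Applying $\int$ gives
$$\sum_jf_1(v_j)\otimes\phi(r_j)=D\textstyle\int\eta.$$
By (M2), the $f_1(v_j)$ are linearly independent modulo exact elements. This proves (15) and completes the proof of Theorem A. ∎

## 6. Uniqueness

**Lemma 4.** *In the holomorphic setting, let $\alpha,\alpha'\in\mathcal A^1(M)\hat\otimes\mathfrak u$ be logarithmic. If $\Phi:M\to U$ is smooth and $\alpha'=\Phi\cdot\alpha$, then $\Phi$ extends to a holomorphic map $N\to U$.*

*Proof.* We have $d\Phi=\alpha'\Phi-\Phi\alpha$ and $\Phi\equiv1\pmod I$. Suppose that $\Phi$ modulo $I^n$ extends holomorphically to $N$. Since $\alpha$ and $\alpha'$ have coefficients in $I$, the form $d\Phi$ is logarithmic modulo $I^{n+1}$.

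Let $c$ be a coordinate of $\Phi$ in the finite-dimensional space $Q/I^{n+1}$. Then $\bar\partial c=0$, so $c$ is holomorphic on $M$. On a polydisc in which $Z=\{z_1\cdots z_l=0\}$, expand it in a Laurent series $c=\sum c_\nu z^\nu$. For $i\le l$, the function
$$z_i\,\partial c/\partial z_i=\sum\nu_ic_\nu z^\nu$$
is holomorphic on the whole polydisc. So $c_\nu=0$ whenever $\nu_i<0$, and $c$ extends.

By induction $\Phi$ extends to $N$. It takes values in $U$ by continuity. ∎

**Proof of Theorem B.** (1) The map $\psi=\hat\Theta_2\hat\Theta_1^{-1}$ is an isomorphism of complete Hopf algebras. Use it to identify $\mathfrak u_1$ with $\mathfrak u_2$ and $U_1$ with $U_2$. The two pairs now have the same monodromy.

By (7), the rule $\sigma_1(y)u\mapsto\sigma_2(y)u$ is then a well-defined isomorphism of principal bundles $P_1\to P_2$, and it preserves horizontal sections. Write it as $[z,u]\mapsto[z,\Phi(z)u]$. Compatibility with the connections and with the $G$-actions gives the two formulas in B(1).

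(2) Apply Lemma 4 to $\Phi$. Apply it also to $F_{i,g}$, which carries $\alpha_i$ to the logarithmic form $g^*\alpha_i$.

(3) Chen's formal power series connection is the generating series of a $C_\infty$-quasi-isomorphism $H^*(X)\to\mathcal A(X)$: the 2-form part of its defining equation is (6), up to sign convention. So Theorem A applies to it, for the trivial group acting on $X$. This reproves Chen's theorem. Pulled back to $M$ and given $F_g=1$, Chen's connection is therefore a universal flat pair, and (1) applies. ∎

## 7. Remarks on the statement

**Other factors of automorphy.** Theorem B concerns all universal pairs. It therefore also covers the bundles built in [S] from a choice of gauge transformation to Chen's connection, since those pairs are isomorphic to Chen's by construction.

**Monodromy.** In [S] the target of $\Theta$ is written $Q\subset\operatorname{End}(\mathfrak u)$. The adjoint action need not be faithful, as $X=\mathbb C^*$ shows. The statement, like its proof in [S], concerns the $U$-valued monodromy (7). The monodromy of $E$ is $\operatorname{Ad}\circ\,\Theta$.

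**Triviality.** "Trivial" means smoothly trivial. The map $h$ need not be holomorphic when the model is, although §4 of [S] asserts this in passing. A holomorphic $h$ would make the $\theta_i$ a basis of $H^1(X)$ consisting of holomorphic forms. The elliptic curve $\mathbb C/(\mathbb Z+\tau\mathbb Z)$ has no such basis, yet it has the holomorphic model $C=dz\,x_1+b\,x_2$ with $b_{m+n\tau}=n$. The assertion is not part of Theorems 2 and 3 of [S].

**Finite stabilisers.** In [S], "properly discontinuous" means that $M\to M/G$ is a covering. The proof above also works for proper actions that are not free, with the following reading.

Put $\mathcal A(X)=\mathcal A(M)^G$ and work with equivariant bundles. Let $\tilde X$ be the universal cover of the component of $M$ containing $p$. Let $\pi$ be the group of pairs $(g,\tilde g)$, where $g\in G$ preserves that component and $\tilde g$ lifts $g$ to $\tilde X$. Then $\pi$ acts properly on $\tilde X$, and $\mathcal A(\tilde X)^\pi=\mathcal A(X)$.

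Cutoffs exist for every proper action. Periods still identify $H^1(\mathcal A(X))$ with $\operatorname{Hom}(\pi,\Bbbk)$. Indeed, a closed form without periods has an invariant primitive, and a homomorphism $\chi$ is realised by $-d\sum_\gamma\lambda(\gamma y)\chi(\gamma)$. So §§3–6 apply unchanged.

By Armstrong's theorem [A], the topological group $\pi_1(M/G)$ is the quotient of $\pi$ by the subgroup generated by the point stabilisers. If $\gamma^r=1$, then $(\gamma-1)(1+\gamma+\dots+\gamma^{r-1})=0$, and the second factor is invertible modulo $J^n$. So $\gamma-1\in J^n$ for all $n$, and the two groups have the same Malcev completion.

Finally, suppose that $G$ acts properly on $N$. Near a point $z$ with stabiliser $G_z$, the average $|G_z|^{-1}\sum_{g\in G_z}\operatorname{Ad}F_g^{-1}$ is pro-unipotent, and hence is a $G_z$-equivariant holomorphic frame. So the bundle in A(3) is then locally trivial on the complex space $N/G$ itself.
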